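\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\title[The elastic flow without energy bounds]{Embeddedness and graphicality of the elastic flow without energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the planar elastic flow obeys the maximum principle at large scales, uniformly in time. There is a universal constant $R_0$ such that every closed or complete curve of thickness at least $R_0$ stays embedded forever, however large its length and energy. We also obtain global existence for such curves when the energy is infinite, an avoidance principle, and preservation of graphicality for arbitrarily steep graphs of small curvature. The main tool is a corrector that removes the fourth order term and stays small for all time.
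\end{abstract}

\maketitle

\section{Introduction}

\emph{Comparison arguments} govern the curve shortening flow in the plane. Disjoint curves stay disjoint, embedded curves stay embedded, and graphs stay graphs, however long or complicated they are. Fourth order flows can destroy such properties \cite{Blatt,EM}. This paper asks how much of the second order theory survives for the \emph{elastic flow}
\begin{equation}\label{eq:EF}
 \partial_t\gamma=\Big(-k_{ss}-\frac12k^3+k\Big)\nu, \tag{EF}
\end{equation}
the $L^2(ds)$-gradient flow of $\int(\frac12k^2+1)\,ds$. Here $s$ is the arclength, $\nu$ the unit normal and $k$ the signed curvature of the planar curve $\gamma$.

The known criteria are variational. For closed curves, M\"uller and Rupp \cite{MuR} gave an energy bound that preserves embeddedness, and Miura, M\"uller and Rupp \cite{MMR} found the optimal one. For complete curves, Miura and Rupp \cite{MR2} used the adapted energy
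\[
 E[\gamma]\vcentcolon=\frac12\int_\gamma\big(k^2+|\partial_s\gamma-e_1|^2\big)\,ds
\]
and determined the optimal thresholds, about $10.9$ for embeddedness and $8-4\sqrt2$ for graphicality. Such bounds only admit simple shapes. They exclude long spirals and mazes, as well as wedges and non-flat periodic curves, for which $E=\infty$. The global existence theory for complete curves \cite{NO,MR1} also assumes finite energy.

Another line of work starts from the fact that \eqref{eq:EF} has a length scale of order one. At much larger scales it is a singular perturbation of the curve shortening flow, of the kind proposed by De Giorgi \cite{DG}. Bellettini, Mantegazza and Novaga \cite{BMN} proved that, for a fixed closed initial curve, the perturbed flows converge until the first singular time. Hence a large dilate of an embedded curve stays embedded for a while, but the dilation needed depends on the curve. This leaves open whether the small violations of the maximum principle can add up, over a long time or along a long curve. We prove that they cannot.

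By a \emph{complete curve} we mean, as in \cite{MR1,MR2}, a smooth map $\gamma\colon\R\to\R^2$ with $\inf|\partial_x\gamma|>0$ whose derivatives of positive order are bounded. For two points of a closed or complete curve, let $d$ be their Euclidean distance and $\ell$ their distance along the curve.

\begin{definition}
A closed or complete curve is \emph{$R$-thick} if
\[
 |k|\le\frac1R\qquad\text{and}\qquad d\ge\frac12\min\{\ell,R\}\quad\text{for all pairs of points}.
\]
\end{definition}

Up to a universal factor, this says that the curve is embedded with a tubular neighborhood of radius $R$. The condition can be checked in each disc of radius $R$ separately, and it puts no bound on the length or the energy.

\begin{theorem}\label{thm:embedded}
There are universal constants $R_0,c_0,C_m>0$ with the following property. Let $\gamma_0$ be $R$-thick for some $R\ge R_0$. Then the elastic flow starting from $\gamma_0$ exists and is embedded for all $t\ge0$. Moreover:
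\begin{enumerate}
 \item If $\gamma_0$ is complete, then $d\ge c_0\min\{\ell,R\}$ for all $t\ge0$, and
 $|\partial_s^mk|\le C_mR^{-m-1}$ for all $t\ge R^2$ and $m\ge0$.
 \item If $\gamma_0$ is closed, then the flow converges smoothly, up to reparametrization, to a round circle of radius $1/\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some lower bound on $R$ is necessary, because the curves that lose embeddedness in \cite[Theorem 1.1]{MR2} have positive thickness. Our constant $R_0$ is not explicit. The theorem does not contain the energy thresholds of \cite{MMR,MR2}, since a curve of small energy need not be thick.
\end{remark}

\begin{remark}
If $E[\gamma_0]<\infty$, then by \cite[Theorem 2.8]{MR1} the flow subconverges to horizontal lines or borderline elasticae. The latter intersect themselves, so the distance bound in (i) leaves only lines.
\end{remark}

The same method yields an avoidance principle.

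\begin{theorem}\label{thm:avoid}
For each $\delta\in(0,1]$ there is $R_\delta$ such that the following holds for $R\ge R_\delta$. If two complete $R$-thick curves have distance at least $\delta R$, then their elastic flows have distance at least $\delta R/2$ for all $t\ge0$.
\end{theorem}

Secondly, we treat graphs of arbitrary slope. The next result is a counterpart for \eqref{eq:EF} of the theorem of Ecker and Huisken \cite{EH} on entire graphs.

\begin{theorem}\label{thm:graph}
For each $\delta\in(0,1]$ there is $\kappa_\delta>0$ with the following property. Let $\gamma_0$ be a complete curve with $\partial_s\gamma_0\cdot e_1\ge\delta$ and $|k|\le\kappa_\delta$. Then its elastic flow exists and satisfies $\partial_s\gamma\cdot e_1\ge\delta/2$ for all $t\ge0$, and
\begin{equation}\label{eq:decay}
 |\partial_s^mk|\le C(m,\delta)\,t^{-(m+1)/2}\qquad\text{for } t\ge\kappa_\delta^{-2},\ m\ge0.
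\end{equation}
Suppose also that $\gamma_0$ is the graph of $u_0$ with $u_0(x)/x\to a_\pm$ as $x\to\pm\infty$. Then $t^{-1/2}\gamma(t)$ converges locally smoothly, as a graph, to the self-similar curve shortening flow emanating from the wedge with slopes $a_\pm$, evaluated at time one.
\end{theorem}

We outline the proofs. After scaling by $\eps=1/R$, the normal speed is $k-\eps^2(k_{ss}+\frac12k^3)$. At a pair of closest points, the curve shortening term increases the distance at a rate that in general is only quadratic in $k$. It cannot absorb the linear term $\eps^2k_{ss}$, no matter how small $\eps$ is. We therefore replace $\gamma$ by a nearby curve $\gamma+\xi$ which solves
\[
 (\partial_t-\partial_s^2)(\gamma+\xi)=-k^2\xi .
\]
The right hand side is now quadratic in $k$. The key fact, Proposition~\ref{prop:corrector}, is that $|\xi|\le C\eps^2$ \emph{for all time}, although the curvature need not decay. To prove it we test against the adjoint equation, in the spirit of Evans \cite{Evans}. The potential $k^2$ gives a space-time bound for the curvature. The dissipation of the Fisher information, an identity going back to McKean \cite{McKean}, gives a matching bound for two derivatives of the adjoint solution.

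In Section~\ref{sec:embedded} we apply to $\gamma+\xi$ the distance comparison method of Huisken \cite{H98} and Andrews--Bryan \cite{AB}, with a bounded profile. The resulting distance bound controls the curvature, which closes the argument. Graphs are treated in Section~\ref{sec:graph}.

\section{Preliminaries}

\subsection{The rescaled flow}
We write $\tau=\partial_s\gamma=(\cos\theta,\sin\theta)$, $\nu=(-\sin\theta,\cos\theta)$ and $k=\theta_s$. If $\gamma$ solves \eqref{eq:EF}, then $\eps\gamma(t/\eps^2,\cdot)$ solves
\begin{equation}\label{eq:flow}
 \partial_t\gamma=v\nu,\qquad v\vcentcolon=k+\eps^2W,\qquad W\vcentcolon=-k_{ss}-\frac12k^3 .
\end{equation}
With $\eps=1/R$, an $R$-thick curve becomes $1$-thick. From now on $0<\eps\le1$. We use the standard formulae
\begin{equation}\label{eq:evol}
 \partial_t\,ds=-kv\,ds,\quad \partial_t\partial_s=\partial_s\partial_t+kv\,\partial_s,\quad \theta_t=v_s,\quad k_t=v_{ss}+k^2v .
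\end{equation}

Every closed or complete curve has a unique maximal solution, and on compact time intervals the defining bounds of a complete curve hold uniformly; see \cite{DKS} and \cite[Appendix A]{MR1}. If all $\partial_s^mk$ stay bounded up to a finite time, then the solution continues past that time, by integrating \eqref{eq:evol} as in \cite[Theorem 3.1]{DKS}.

We also need two elementary facts. First, projecting onto a suitable direction gives
\begin{equation}\label{eq:chord}
 d\ge\ell\cos(\alpha/2)\quad\text{for an arc of length $\ell$ on which $\theta$ varies by at most $\alpha<\pi$}.
\end{equation}
Second, if $d\ge c\min\{\ell,1\}$ for all pairs, then the length inside any unit disc is bounded in terms of $c$. Indeed, points at unit spacing along the curve are $c$-separated in the plane.

\subsection{Local estimates}
Define
\[
 \cN[\gamma]\vcentcolon=\sup_{z\in\R^2}\int_{\{|\gamma-z|<1\}}(1+k^2)\,ds .
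\]
The next lemma uses the interpolation method of \cite{DKS}. Estimates uniform in $\eps$ appear in \cite{BMN}, and localized ones in \cite{MR1}. We need both features at once.

\begin{lemma}\label{lem:local}
For each $\Lambda$ there are $\sigma=\sigma(\Lambda)\in(0,1]$ and constants $C,C_m$, depending on $\Lambda$ but not on $\eps$, with the following property. If $\cN[\gamma(0)]\le\Lambda$, then the solution of \eqref{eq:flow} exists on $[0,\sigma]$, and there
\begin{equation}\label{eq:smoothing}
 \cN[\gamma(t)]\le C,\qquad |\partial_s^mk|\le C_m\min\big\{t^{-\frac{2m+1}4},(\eps^2t)^{-\frac{2m+1}8}\big\}.
\end{equation}
Moreover, $\gamma$, $\log|\partial_x\gamma|$ and $\theta$ differ from their initial values by at most $Ct^{1/8}$.
\end{lemma}

\begin{proof}
For $z\in\R^2$ let $\zeta=\exp(-\sqrt{1+|\gamma-z|^2})$ and $E_m=\int\zeta(\partial_s^mk)^2ds$. Then
\[
 |\zeta_s|\le C\zeta,\qquad |\zeta_{ss}|\le C(1+|k|)\zeta,\qquad |\zeta_t|\le C|v|\zeta .
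\]
The quantity $\sup_z\int\zeta(1+k^2)ds$ is comparable to $\cN$, and it is finite and continuous as long as the solution exists. We claim that, while $\cN\le\Lambda'$,
\begin{equation}\label{eq:Em}
 \dot E_m+E_{m+1}+\eps^2E_{m+2}\le C(m,\Lambda').
\end{equation}

By \eqref{eq:evol}, $\dot E_m$ is linear in $v$, so we may consider $v=k$ and $v=W$ separately. Put $l=m+1$ in the first case and $l=m+2$ in the second. Integration by parts produces the leading term $-2E_l$. Give $\partial_s^jk$ the weight $j+1$. Each remaining integrand is bounded by $C\zeta$ times a product of $\mu\ge2$ factors $|\partial_s^jk|$ with $j\le l$. Its total weight $w$ is at most $2l+2$, and $\mu\ge4$ if $w=2l+2$.

Cut the curve into arcs $J$ with lengths between $c(\Lambda')$ and $1$. For closed curves this is possible because the length is at least $4\pi^2/\int k^2ds$. On each $J$ the function $\zeta$ is comparable to a constant and $\|k\|_{L^2(J)}^2\le\Lambda'$. By the Gagliardo--Nirenberg inequality, the integral of the product over $J$ is at most $C(1+\|k\|_{H^l(J)})^{(w-1-\mu/2)/l}$. The exponent is less than $2$. Young's inequality and summation over $J$ bound the remaining terms by $E_l+C$, which proves \eqref{eq:Em}. In the same way,
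\[
 \frac d{dt}\int\zeta\,ds\le C\int\zeta(1+|k|)|v|\,ds\le\eps^2E_2+C(\Lambda').
\]
Adding this to \eqref{eq:Em} with $m=0$, a continuity argument gives $\cN\le C$ up to a time $\sigma(\Lambda)$.

Now multiply \eqref{eq:Em} by $t^m$, and its version for $2m$ by $(\eps^2t)^m$. Induction on $m$ gives $t^mE_m+(\eps^2t)^mE_{2m}\le C_m$. Interpolation with $\cN\le C$ on the arcs $J$ yields \eqref{eq:smoothing}, and hence existence on $[0,\sigma]$. Finally, use the first bound in \eqref{eq:smoothing} for the terms without $\eps$ and the second for the others. This gives $|v|+|kv|+|v_s|\le Ct^{-7/8}$, and the last assertion follows from \eqref{eq:evol}.
\end{proof}

\section{The corrector}\label{sec:corrector}

The aim of this section is to reduce \eqref{eq:flow} to a second order equation. We consider a solution on a finite interval $[0,T]$ such that
\begin{equation}\label{eq:K}
 |\partial_s^mk|\le K_m\qquad\text{on $[0,T]$ for all $m\ge0$}.
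\end{equation}
A closed curve is regarded as a periodic complete curve. Constants $C$ may depend on finitely many of the $K_m$. They never depend on $T$, on $\eps$ or on the length. Let
\[
 \cP\vcentcolon=\partial_t-\partial_s^2,\qquad \cL\vcentcolon=\cP+k^2 .
\]

\begin{proposition}\label{prop:corrector}
Let $A\ge1$, and let $\eps$ be small depending on $A$ and the $K_m$. Then there are a smooth $\R^2$-valued function $\xi$ and a smooth real function $b$ on $[0,T]\times\R$, periodic if $\gamma$ is, such that
\begin{gather}
 |\xi|+|\xi_s|+|\xi_{ss}|\le C\eps^2,\qquad |b|+|b_s|+|b_{ss}|\le C\eps,\label{eq:small}\\
 \cP(\gamma+\xi)=-k^2\xi,\label{eq:X}\\
 \cP b\ge Ah-C\eps k^2,\qquad\text{where }\ h\vcentcolon=|\xi_s|^2+|\xi_{ss}|^2+b_s^2+b_{ss}^2 .\label{eq:b}
\end{gather}
The constant $C$ does not depend on $A$.
\end{proposition}

The function $b$ will pay for the errors that $\xi$ itself creates in the distance comparison.

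\subsection{The adjoint equation}
Fix $r\in(0,1]$ and a point $(t_0,x_0)$. Let $\rho$ solve, backwards on $[0,t_0]$,
\[
 -\rho_t=\rho_{ss}-(k^2+kv)\rho,\qquad \rho(t_0)=\frac1{\pi r}\sech\frac sr,
\]
where $s$ is the signed arclength from $x_0$ at time $t_0$. More precisely, $\rho/\rho(t_0)$ is the bounded solution of a linear parabolic equation with bounded smooth coefficients and final value $1$. Hence $\rho$ is positive and decays exponentially, and all $\partial_s^m\rho/\rho$ are bounded. This justifies the integrations by parts below. Put
\[
 I[u]\vcentcolon=\int_0^{t_0}\!\!\int\rho\,u\,ds\,dt,\qquad a_1\vcentcolon=\frac{\rho_s}\rho,\qquad a_2\vcentcolon=\frac{\rho_{ss}}\rho .
\]
For functions $u,\chi$ that are bounded together with their derivatives, \eqref{eq:evol} gives
\begin{gather}
 I[\cL u]=\int\rho u\,ds\Big|_{t=t_0}-\int\rho u\,ds\Big|_{t=0},\label{eq:dual}\\
 I[\chi u_s]=-I[(a_1\chi+\chi_s)u],\qquad I[\chi u_{ss}]=I[(a_2\chi+2a_1\chi_s+\chi_{ss})u].\label{eq:parts}
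\end{gather}
We also record the identities
\begin{equation}\label{eq:product}
 \cL|u|^2=2u\cdot\cL u-2|u_s|^2-k^2|u|^2,\qquad \cL(u_s)=(\cL u)_s-2kk_su+kvu_s .
\end{equation}

\begin{lemma}\label{lem:adjoint}
For small $\eps$ we have $\int\rho(t)\,ds\le1$, $I[k^2]\le1$, and
\[
 I[a_1^4+a_2^2+k_s^2+\eps^2W^2]\le Cr^{-2}.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $\frac d{dt}\int\rho\,ds=\int k^2\rho\,ds$ and $\int\rho(t_0)\,ds=1$.

The function $\psi=\sqrt\rho$ satisfies $-\psi_t=\psi_{ss}+\psi_s^2/\psi-\frac12(k^2+kv)\psi$. Using $\int\psi_{ss}\psi_s^2/\psi\,ds=\frac13\int\psi_s^4/\psi^2\,ds$, we compute
\begin{align*}
 \frac d{dt}\int\psi_s^2\,ds
 &=\int\big(-2\psi_{ss}\psi_t+kv\psi_s^2\big)ds\\
 &=\int\Big(2\psi_{ss}^2+\frac23\frac{\psi_s^4}{\psi^2}-(k^2+kv)\psi\psi_{ss}+kv\psi_s^2\Big)ds\\
 &\ge\int\Big(\psi_{ss}^2+\frac13\frac{\psi_s^4}{\psi^2}\Big)ds-C\int k^2\rho\,ds .
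\end{align*}
In the last step we used $k^2+|kv|\le C|k|$. Integrate in time, and note that $\int\psi_s^2ds\le r^{-2}$ at $t_0$ and that $I[k^2]\le1$. Since $a_1=2\psi_s/\psi$ and $a_2=2\psi_{ss}/\psi+2\psi_s^2/\psi^2$, we obtain $I[a_1^4+a_2^2]\le Cr^{-2}$.

Next, \eqref{eq:evol} and \eqref{eq:product} give $\cL(k^2)\le2\eps^2kW_{ss}-2k_s^2+Ck^2$, while $I[\cL(k^2)]\ge-K_0^2$ by \eqref{eq:dual}. By \eqref{eq:parts}, $k_{ss}=-W-\frac12k^3$ and $a_1^2k_s^2\le a_1^4+Ck_s^2$,
\[
 I[kW_{ss}]=I[(a_2k+2a_1k_s+k_{ss})W]\le-\frac12I[W^2]+CI[a_1^4+a_2^2+k^2+k_s^2].
\]
Thus $(2-C\eps^2)I[k_s^2]+\eps^2I[W^2]\le Cr^{-2}$.
\end{proof}

\subsection{Construction of the corrector}
The next lemma turns bounds for $I$ into pointwise bounds. Norms are taken with respect to arclength and uniformly over $[0,T]$.

\begin{lemma}\label{lem:linear}
There is $r\in(0,1]$, depending only on the $K_m$, with the following property. Let $1\le m\le5$, and let $u$ be the bounded solution of $\cL u=g$, $u(0)=0$. If $\|g\|_{C^m}\le\mu$ and $|I[g]|\le\mu$ for every $(t_0,x_0)$, then $\|u\|_{C^m}\le C\mu$.
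\end{lemma}

\begin{proof}
On a time interval of length at most one, use the arclength at its initial time as coordinate. By \eqref{eq:K}, $\cL$ is then uniformly parabolic with uniformly smooth coefficients. The standard parabolic estimates give $\|u\|_{C^m}\le C(\|u\|_\infty+\mu)$. By \eqref{eq:dual},
\[
 |u(t_0,x_0)|\le|I[g]|+Cr\|u_s\|_\infty\le\mu+Cr(\|u\|_\infty+\mu).
\]
Choose $r$ with $Cr\le\frac12$ and take the supremum over $(t_0,x_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corrector}]
Fix $r$ as in Lemma~\ref{lem:linear}.

\emph{Step 1: The function $\xi$.}
Let $\xi$ be the bounded solution of $\cL\xi=-\eps^2W\nu$, $\xi(0)=0$. Since $\cP\gamma=\eps^2W\nu$, this gives \eqref{eq:X}. The Frenet equations show that
\[
 W\nu=-(k\nu)_{ss}-\frac32(k^2\tau)_s,\qquad |(k^2\tau)_s|\le C(k^2+k_s^2).
\]
Let $\chi$ be $\R^2$-valued with $|\chi|+|\chi_s|\le1$. We move two derivatives off $k\nu$ by \eqref{eq:parts}, and use $a_1^2|\chi_s|^2\le a_1^4+|\chi_s|^2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:adjoint} then yield
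\begin{equation}\label{eq:pairing}
 \big|I[\chi\cdot W\nu]\big|\le C+C\,I\big[|\chi_s|^2+|\chi_{ss}|^2\big]^{1/2}.
\end{equation}
Taking $\chi$ constant, we get $|I[W\nu]|\le C$. Hence $\|\xi\|_{C^5}\le C\eps^2$ by Lemma~\ref{lem:linear}.

\emph{Step 2: A bound for $f\vcentcolon=|\xi_s|^2+|\xi_{ss}|^2$.}
Since $\xi(0)=0$, \eqref{eq:dual} shows that $I[\cL|\xi|^2]\ge0$ and $I[\cL|\xi_s|^2]\ge0$. The first inequality, together with \eqref{eq:product} and \eqref{eq:pairing}, gives
\[
 I[|\xi_s|^2]\le\eps^2\big|I[\xi\cdot W\nu]\big|\le C\eps^2\big(1+I[f]^{1/2}\big).
\]
The second, together with \eqref{eq:product} and \eqref{eq:parts}, gives
\[
 I[|\xi_{ss}|^2]\le\eps^2I[(a_1\xi_s+\xi_{ss})\cdot W\nu]+CI[|\xi_s|^2+\eps^4k^2].
\]
Here $a_1^2|\xi_s|^2\le\eps^4a_1^4+C|\xi_s|^2$, and $I[\eps^4W^2]\le C\eps^2$ by Lemma~\ref{lem:adjoint}. Thus Young's inequality yields $I[|\xi_{ss}|^2]\le CI[|\xi_s|^2]+C\eps^2$. Combining the two estimates, we obtain $I[f]\le C\eps^2$.

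\emph{Step 3: The function $b$.}
Let $\beta$ be the bounded solution of $\cL\beta=f/\eps$, $\beta(0)=0$. By Steps 1 and 2 and Lemma~\ref{lem:linear}, $\|\beta\|_{C^3}\le C\eps$. Define
\[
 b\vcentcolon=\beta-\eps^{-1/2}\beta^2-\eps^{-1/4}\beta_s^2 .
\]
Then \eqref{eq:small} holds and $h\le C(f+\beta_s^2+\beta_{ss}^2)$. We compute
\[
 \cP b=(1-2\eps^{-1/2}\beta)\Big(\frac f\eps-k^2\beta\Big)+2\eps^{-1/2}\beta_s^2+2\eps^{-1/4}\big(\beta_{ss}^2-\beta_s\cP\beta_s\big).
\]
Since $|f_s|\le C\eps^2\sqrt f$, \eqref{eq:product} gives $|\cP\beta_s|\le C(\eps\sqrt f+\eps|k|+|\beta_s|)$. For small $\eps$ it follows that
\[
 \cP b\ge\eps^{-1/4}(f+\beta_s^2+\beta_{ss}^2)-C\eps k^2 .
\]
This implies \eqref{eq:b} once $\eps^{-1/4}\ge CA$.
\end{proof}

\section{Planar embeddedness preservation}\label{sec:embedded}

We now prove Theorems~\ref{thm:embedded} and \ref{thm:avoid}. We show that curvature bounds imply a distance bound, and that this distance bound implies a curvature bound.

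\subsection{Distance comparison}
Let $x,y$ be distinct points of a closed curve. We denote by $\ell_1$ the length of the arc from $x$ to $y$ and by $\ell_2$ the length of the other arc. For a complete curve we take $x<y$ and $\ell_2=\infty$, and all terms with index $2$ are zero. Our profile is
\[
 \Phi\vcentcolon=\frac1{30S},\qquad S\vcentcolon=1+\frac1{\ell_1}+\frac1{\ell_2}.
\]
It satisfies $\frac1{90}\min\{\ell,1\}\le\Phi\le\frac1{30}\min\{\ell,1\}$. Put
\[
 \Phi_i\vcentcolon=\frac{\partial\Phi}{\partial\ell_i}=\frac1{30S^2\ell_i^2},\qquad \Gamma\vcentcolon=\frac{\Phi_1}{\ell_1}+\frac{\Phi_2}{\ell_2}.
\]
Let primes denote derivatives in $\ell_1$ at fixed total length. Then $\Phi'=\Phi_1-\Phi_2$ and $\Phi''=\frac1{15}S^{-3}(\ell_1^{-2}-\ell_2^{-2})^2-2\Gamma$. Since $S\ge1$ and $S\ell_i\ge1$,
\begin{equation}\label{eq:Phi}
 |\Phi'|\le\frac1{30},\qquad \Phi_1^2+\Phi_2^2\le\Gamma,\qquad -2\Gamma\le\Phi''\le0 .
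\end{equation}

\begin{proposition}\label{prop:distance}
Suppose that \eqref{eq:K} holds and that $d\ge\frac14\min\{\ell,1\}$ at $t=0$. If $\eps$ is small, depending only on the $K_m$, then $d\ge\Phi/2$ on $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to a first zero.}
Let $\ell_0=1/(1+K_0)$. If $\ell\le\ell_0$, then $d\ge\ell/2$ by \eqref{eq:chord}. If $\ell\ge\ell_0$, then $\Phi\ge\ell_0/90$ and $\Gamma+|d_t|+|\Phi_t|\le C$. By a continuity argument we may therefore assume that $d\ge\Phi/4$ on $[0,T]$.

Take $\xi$ and $b$ from Proposition~\ref{prop:corrector}, with $2A$ in place of $A$. The constant $A$ is chosen below. Add to $b$ the function $\eta(\sqrt{1+x^2}+C_Tt)$, where $x$ is the curve parameter; for closed curves omit the square root. Here $C_T$ is large and then $\eta>0$ is small, both depending on the solution. We keep the names $b$ and $h$. Then
\[
 b\ge-C\eps,\qquad |b_s|+|b_{ss}|\le C\eps,\qquad \cP b\ge Ah-C\eps k^2+\eta .
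\]
With $X=\gamma+\xi$ and $D=|X(y)-X(x)|$, define
\[
 Z\vcentcolon=D-\Phi+b(x)+b(y)\qquad\text{on }\{\ell\ge\ell_0\}.
\]
We claim that $Z>0$. Letting $\eta\to0$ then gives $d\ge\Phi-C\eps\ge\Phi/2$, as required.

For small $\eps$, $Z$ is positive at $t=0$, on $\{\ell=\ell_0\}$, and outside a compact set. If the claim fails, there is thus a first zero $(t,x,y)$, and it is an interior spatial minimum with $Z_t\le0$. We work at this point, where $D\ge1/C$. Subscripts $x,y$ denote arclength derivatives at the two points, and we abbreviate
\[
 \mathbf h=h(x)+h(y),\qquad \mathbf k^2=k(x)^2+k(y)^2 .
\]

\emph{Step 2: Spatial derivatives.}
Let $e=(X(y)-X(x))/D$, $p=X_s(x)\cdot e^\perp$ and $q=X_s(y)\cdot e^\perp$. The conditions $Z_x=Z_y=0$ read
\[
 e\cdot X_s(x)=\Phi'+b_s(x),\qquad e\cdot X_s(y)=\Phi'-b_s(y).
\]
Since $X_s=\tau+\xi_s$ and $|\Phi'|\le\frac1{30}$, it follows that $|p|$, $|q|$, $|e\cdot\nu(x)|$ and $|e\cdot\nu(y)|$ are at least $\frac12$. It also follows that $|p^2-q^2|\le C\sqrt{\mathbf h}$, and hence
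\begin{equation}\label{eq:pq}
 (|p|-|q|)^2\le C\mathbf h .
\end{equation}
The second derivatives are
\begin{align*}
 Z_{xx}&=-e\cdot X_{ss}(x)+p^2/D-\Phi''+b_{ss}(x),\\
 Z_{yy}&=e\cdot X_{ss}(y)+q^2/D-\Phi''+b_{ss}(y),\\
 Z_{xy}&=-pq/D+\Phi''.
\end{align*}
Put $u_1=Z_{xx}-|Z_{xy}|$ and $u_2=Z_{yy}-|Z_{xy}|$. As the Hessian is nonnegative, we have $u_1+u_2\ge0$ and $|Z_{xy}|(u_1+u_2)+u_1u_2\ge0$. Consequently
\begin{equation}\label{eq:gain}
 u_1^2+u_2^2\le(u_1+u_2)(Z_{xx}+Z_{yy})\le C(u_1+u_2).
\end{equation}
On the other hand, $X_{ss}=k\nu+\xi_{ss}$, so \eqref{eq:Phi} and \eqref{eq:pq} give
\[
 u_1=-k(x)\,e\cdot\nu(x)+O(\sqrt{\mathbf h}+\Gamma),\qquad u_2=k(y)\,e\cdot\nu(y)+O(\sqrt{\mathbf h}+\Gamma).
\]
With \eqref{eq:gain} and $\Gamma\le C$, this yields
\begin{equation}\label{eq:k2}
 \mathbf k^2\le C(u_1+u_2+\mathbf h+\Gamma).
\end{equation}

\emph{Step 3: The time derivative of the profile.}
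Since $Z=0$, we have $d\le\Phi+C\eps\le2\Phi\le\ell_i/15$. As $\cos\frac32>\frac1{15}$, \eqref{eq:chord} shows that the arc $J_i$ of length $\ell_i$ has total curvature at least $3$. Hence $\int_{J_i}k^2ds\ge9/\ell_i$. Integration by parts gives
\[
 -\partial_t\ell_i=\int_{J_i}\Big(k^2+\eps^2k_s^2-\frac{\eps^2}2k^4\Big)ds-\eps^2\big[kk_s\big]_{\partial J_i}
 \ge\frac{9-C\eps^2}{\ell_i}-C\eps^2\mathbf k .
\]
We multiply by $\Phi_i$, sum over $i$, and use \eqref{eq:Phi} to find
\begin{equation}\label{eq:Phit}
 -\Phi_t+4\Phi''\ge(1-C\eps^2)\Gamma-C\eps^2\mathbf k^2 .
\end{equation}

\emph{Step 4: Conclusion.}
By the formulae for $Z_{xx}$ and $Z_{yy}$,
\begin{align*}
 Z_t={}&Z_{xx}+Z_{yy}-\frac{p^2+q^2}D+2\Phi''-\Phi_t\\
 &+\cP b(x)+\cP b(y)+e\cdot\big(\cP X(y)-\cP X(x)\big).
\end{align*}
Here $Z_{xx}+Z_{yy}\ge u_1+u_2+2|pq|/D+2\Phi''$. The last term is at least $-C\eps^2\mathbf k^2$, by \eqref{eq:small} and \eqref{eq:X}. Using \eqref{eq:pq} and \eqref{eq:Phit}, we arrive at
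\[
 Z_t\ge u_1+u_2+\frac12\Gamma+(A-C)\mathbf h-C\eps\mathbf k^2+2\eta ,
\]
where $C$ does not depend on $A$. Choose $A=C+1$. By \eqref{eq:k2}, the right hand side is positive for small $\eps$. This contradicts $Z_t\le0$.
\end{proof}

\subsection{Curvature bound}
The converse implication is a blow-up argument based on Huisken's monotonicity formula \cite{H90}.

\begin{lemma}\label{lem:curvature}
For all $K',\delta>0$ there are $K\ge K'$ and $\eps_1>0$ with the following property. Let $\eps\le\eps_1$. Suppose that a solution on $[0,T]$, $T\ge\delta$, has length at least $1$ and satisfies $d\ge\Phi/2$ throughout, and that $|k|\le K'$ on $[0,\delta]$. Then $|k|\le K$ on $[0,T]$.
\end{lemma}

\begin{proof}
Otherwise there are such solutions with $\eps_j\le j^{-2}$ for which $\sup|k|$ first reaches $j$ at a time $t_j\ge\delta$. Rescale them parabolically by the factor $j$, around a point at time $t_j$ where $|k|\ge j/2$. The rescaled flows solve \eqref{eq:flow} with parameter $j\eps_j\to0$ on $[-j^2\delta,0]$. They satisfy $|k|\le1$ and $d\ge c\min\{\ell,j\}$ with $c=\frac1{180}$. So $\cN$ is bounded, and Lemma~\ref{lem:local} bounds all derivatives of $k$. A subsequence converges locally smoothly to a curve shortening flow of complete curves on $(-\infty,0]$ with $d\ge c\ell$. At time $0$ it passes through the origin with nonzero curvature.

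The limit has length at most $2r/c$ in any disc of radius $r$. Hence
\[
 \Theta(t)\vcentcolon=\int G\,ds,\qquad G\vcentcolon=(4\pi|t|)^{-1/2}e^{-|\gamma|^2/4|t|},
\]
is bounded, and $\Theta(t)\to1$ as $t\to0$. By \cite{H90},
\[
 -\dot\Theta=\int\Big(k+\frac{\gamma\cdot\nu}{2|t|}\Big)^2G\,ds .
\]
Choose $t_i\to-\infty$ with $t_i\dot\Theta(t_i)\to0$. Since $\Theta\ge1$, the curves $|t_i|^{-1/2}\gamma(t_i)$ meet a fixed disc. Parametrized by arclength from there, they are bounded in $W^{2,2}_{loc}$. A subsequence converges in $C^1_{loc}$ to a curve with $k=-\frac12\gamma\cdot\nu$ and $d\ge c\ell$.

On such a curve $ke^{-|\gamma|^2/4}$ is constant, $|k|\le|\gamma|/2$, and $|\gamma|$ is unbounded. So it is a line through the origin. By dominated convergence $\Theta(t_i)\to1$, and thus $\Theta\equiv1$. Then every curve $|t|^{-1/2}\gamma(t)$ satisfies $k=-\frac12\gamma\cdot\nu$ and is a line. This contradicts the nonzero curvature at time $0$.
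\end{proof}

The two implications combine into a global estimate. For a closed curve, let $T_1$ be the first time at which the length equals $1$. Put $T_1=\infty$ if there is no such time or if the curve is complete.

\begin{proposition}\label{prop:global}
There is a universal $\eps_0>0$ such that the following holds for $\eps\le\eps_0$. If $\gamma(0)$ is $1$-thick, then the solution of \eqref{eq:flow} exists and satisfies $d\ge\Phi/2$ at all finite times $t\le T_1$. For every $t_*>0$ we have $|\partial_s^mk|\le C(m,t_*)$ at all finite times $t\in[t_*,T_1]$.
\end{proposition}

\begin{proof}
Initially $\cN$ is bounded by a universal constant, and the length is at least $2\pi$. By Lemma~\ref{lem:local} there is a universal $\sigma_0\in(0,1]$ such that on $[0,\sigma_0]$ the estimates \eqref{eq:smoothing} hold, the length is at least $2$, and $d\ge\frac14\min\{\ell,1\}$. Indeed, for $\ell$ below a universal constant, the last inequality follows from \eqref{eq:chord} and the bound on $\cN$. For the other pairs it follows from the last assertion of the lemma.

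Let $t_1=\sigma_0/2$, and let $K'$ be a universal bound for $|k|$ on $[t_1,\sigma_0]$. Take $K$ from Lemma~\ref{lem:curvature} with $\delta=t_1$. Call a time $t\in[\sigma_0,T_1]$ \emph{good} if $|k|\le K$ and $d\ge\Phi/2$ on $[t_1,t]$. The time $\sigma_0$ is good. If $t$ is good, then $\cN\le\Lambda_1$ on $[t_1,t]$ with $\Lambda_1$ universal.

Put $\sigma_1=\min\{\sigma(\Lambda_1),t_1\}$ and apply Lemma~\ref{lem:local} from every time in $[t_1,t]$. The solution then exists up to $t+\sigma_1$ and satisfies \eqref{eq:K} on $[t_1,t+\sigma_1]$ with universal $K_m$. Proposition~\ref{prop:distance} and Lemma~\ref{lem:curvature}, both started at $t_1$, show that $\min\{t+\sigma_1,T_1\}$ is good, provided $\eps$ is below a universal constant. The assertion follows by induction.
\end{proof}

\subsection{Nearly round curves}
A closed curve eventually shrinks to the scale $\eps$, where the fourth order term is no longer a perturbation. By then it is nearly round, and the next lemma takes over. For the flow with speed $W$ alone, the stability of circles was proved by Miura and Wheeler \cite{MW}. For a closed curve of length $L$ and rotation number one, let
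\[
 Q\vcentcolon=L\int k^2ds-4\pi^2 .
\]

\begin{lemma}\label{lem:round}
There is a universal $Q_0>0$ such that every such curve with $Q\le Q_0$ is embedded. Unless it is a circle, it also satisfies $\dot Q<0$ under \eqref{eq:flow}, for every $\eps>0$.
\end{lemma}

\begin{proof}
Scale the curve so that $L=2\pi$, which only changes $\eps$. Write $k=1+g$ and let $\|\cdot\|$ be the $L^2$ norm. Then $\int g\,ds=0$ and $Q=2\pi\|g\|^2$. Up to a rotation, $|\theta-s|\le C\|g\|$. So for small $Q$ the curve is $C^1$-close to a circle, hence embedded. From $\int ge^{i\theta}ds=\int(k-1)e^{i\theta}ds=0$ we see that the Fourier coefficients of $g$ of order $\pm1$ are $O(\|g\|^2)$.

Let $\mu=\|g\|^2/2\pi$. By \eqref{eq:evol}, $\dot Q=-4\pi\int vH\,ds$, where
\[
 H\vcentcolon=W+\frac{1+\mu}2k=-g_{ss}-g-\frac32g^2-\frac12g^3+\frac\mu2(1+g).
\]
Expanding and using $\|g\|_\infty^2\le C\|g\|\|g_s\|$, we get
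\begin{align*}
 \int kH\,ds&=\|g_s\|^2-2\|g\|^2+O(\|g\|\|g_s\|^2),\\
 \int WH\,ds&=\|g_{ss}+g\|^2-\frac12\|g_s\|^2+\|g\|^2+O(\|g\|\|g_{ss}\|^2).
\end{align*}
For $|n|\ge2$ we have $n^2-2\ge\frac12n^2$ and $(n^2-1)^2-\frac12n^2+1\ge\frac12n^4$. Thus the two integrals are at least $(\frac12-C\|g\|)\|g_s\|^2$ and $(\frac12-C\|g\|)\|g_{ss}\|^2$, respectively. Since $v=k+\eps^2W$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
We rescale with $\eps=1/R$. For complete curves the assertion is Proposition~\ref{prop:global} with $t_*=1$.

Let the curve be closed. The flow exists for all time \cite{DKS}, and it is embedded on $[0,T_1]$ by Proposition~\ref{prop:global}. We orient it so that the rotation number is one. For $1\le t\le T_1$ and small $\eps$, the curvature bound gives
\[
 \dot L\le-\int\Big(k^2-\frac{\eps^2}2k^4\Big)ds\le-\frac12\int k^2ds\le-\frac{2\pi^2}L .
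\]
So $T_1<\infty$. We claim that, if $\eps$ is below a universal constant, the flow stays embedded until a time at which $Q<Q_0$.

Suppose not, and take counterexamples with $\eps_j\to0$. At their times $T_1$ the curves have length one and satisfy $d\ge\Phi/2$. By the proof of Proposition~\ref{prop:global}, all derivatives of the curvature are uniformly bounded on a time interval of fixed length around $T_1$. After translations and reparametrizations, a subsequence of these curves converges smoothly to an embedded curve. By the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Grayson}, its curve shortening flow stays embedded and shrinks to a round point. In particular, $Q<Q_0$ at some time $t_2$ before extinction.

Apply Lemma~\ref{lem:local} finitely many times and use the uniqueness of the curve shortening flow. We find that the $\eps_j$-flows, started at $T_1$, converge smoothly to this flow on $[0,t_2]$, as in \cite{BMN}. Embeddedness and $Q<Q_0$ are open conditions, so this is a contradiction.

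By Lemma~\ref{lem:round}, $Q<Q_0$ and embeddedness then persist forever. The elastic flow of a closed curve converges smoothly, up to reparametrization, to a stationary curve \cite{MP}. This limit has $Q\le Q_0$ and $\dot Q=0$, so it is a circle. In the original scale $k=\frac12k^3$, which gives the radius $1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Rescale with $\eps=1/R$. By Lemma~\ref{lem:local}, the two flows keep distance at least $\frac78\delta$ up to a time $t_*=t_*(\delta)>0$. From then on both satisfy \eqref{eq:K} with constants depending only on $\delta$, by Proposition~\ref{prop:global}.

Now run the proof of Proposition~\ref{prop:distance} with $x$ on the first curve, $y$ on the second, and $\Phi\equiv\frac34\delta$. Each curve carries its own $\xi$ and $b$. There is no boundary $\{\ell=\ell_0\}$, and Step 3 is not needed because $\Phi'$, $\Phi''$, $\Phi_t$ and $\Gamma$ are replaced by zero. The term $2\eta$ still gives the contradiction in Step 4. We conclude that the distance is at least $\frac34\delta-C\eps\ge\frac12\delta$ for small $\eps$.
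\end{proof}

\section{Graphicality preservation}\label{sec:graph}

We first observe that a graph of small curvature is thick, whatever its slope.

\begin{lemma}\label{lem:graphthick}
A complete curve with $|\theta|\le\pi/2$ and $|k|\le1/R$ is $R$-thick.
\end{lemma}

\begin{proof}
If $\theta$ varies by at most $2\pi/3$ on an arc, then $d\ge\ell/2$ by \eqref{eq:chord}. Otherwise $\theta$ covers an interval $U\subset[-\frac\pi2,\frac\pi2]$ of length $2\pi/3$. In that case $d\ge\int\cos\theta\,ds\ge R\int_U\cos\theta\,d\theta\ge\frac32R$.
\end{proof}

Next, the tangential angle obeys the maximum principle up to an error that is small uniformly in time.

\begin{proposition}\label{prop:angle}
For each $\delta>0$ the following holds for all sufficiently small $\eps$. If $\gamma(0)$ is complete and $1$-thick and $\theta(0)$ is bounded, then
\[
 \inf\theta(0)-\delta\le\theta(t)\le\sup\theta(0)+\delta\qquad\text{for all }t\ge0 .
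\]
\end{proposition}

\begin{proof}
By reflection it suffices to prove the upper bound. By Lemma~\ref{lem:local}, $\theta$ changes by at most $\delta/2$ up to a time $t_*(\delta)>0$. We take this as the new initial time. Then \eqref{eq:K} holds on every $[0,T]$, with constants depending only on $\delta$.

Let $M=\sup_{[0,T]\times\R}e^\theta$, which is finite. By \eqref{eq:evol} we have $\cP\theta=\eps^2W_s$, and hence $\cL e^\theta=\eps^2e^\theta W_s$. Moreover, \eqref{eq:parts} gives
\[
 I[e^\theta W_s]=-I\Big[\Big(a_2+2a_1k+k_s+\frac52k^2\Big)e^\theta k_s\Big].
\]
By Lemma~\ref{lem:adjoint}, this is bounded by $Cr^{-2}M$. We also have $|(e^\theta)_s|\le CM$ and $\int\rho(0)\,ds\le1$. So \eqref{eq:dual} implies
\[
 e^{\theta(t_0,x_0)}\le\sup e^{\theta(0)}+C(r+r^{-2}\eps^2)M .
\]
Choose first $r$ and then $\eps$ so small that $C(r+r^{-2}\eps^2)\le1-e^{-\delta/2}$. Taking the supremum over $(t_0,x_0)$ gives $M\le e^{\delta/2}\sup e^{\theta(0)}$.
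\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Put $R=1/\kappa_\delta$, to be chosen large. By Lemma~\ref{lem:graphthick}, Theorem~\ref{thm:embedded} and Proposition~\ref{prop:angle}, the flow is global and $\cos\theta\ge\delta/2$ for all time.

To prove \eqref{eq:decay}, we claim that there is $\lambda=\lambda(\delta)\ge1$ such that, for every sufficiently large $R'$, the bound $|k|\le1/R'$ at a time $t'$ implies $|k|\le1/(2R')$ at time $t'+\lambda R'^2$. Recall from \cite{EH} that a curve shortening flow of entire graphs with $\cos\theta\ge\delta/2$ satisfies $|k|\le C(\delta)t^{-1/2}$. Fix $\lambda>\max\{1,4C(\delta)^2\}$.

Suppose that the claim fails for solutions with $R'_j\to\infty$. Rescale by $\eps_j=1/R_j'$, shift $t'$ to $0$, and translate a point with $|k|\ge\frac12$ at time $\lambda$ to the origin. Lemma~\ref{lem:graphthick} and Proposition~\ref{prop:global} give a locally smooth subsequential limit for $t>0$. It is a curve shortening flow of entire graphs that violates the bound just recalled. This proves the claim.

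By iteration, $|k|\le2^{-n}/R$ at the times $t_n=\lambda R^2(4^n-1)/3$. Theorem~\ref{thm:embedded}, applied from $t_n$, gives $|\partial_s^mk|\le C_m(2^nR)^{-m-1}$ for $t\ge t_n+4^nR^2$. This implies \eqref{eq:decay}.

Finally, write $\gamma(t)$ as the graph of $u(t,\cdot)$. For $t\ge R^2$ the speed is at most $Ct^{-1/2}$, and before that time the curve moves by at most $CR$. As the slope is bounded,
\[
 |u(t,x)-u_0(x)|\le C(R+\sqrt t).
\]
Together with \eqref{eq:decay}, this shows that the functions $\mu^{-1}u(\mu^2t,\mu x)$ subconverge as $\mu\to\infty$, locally smoothly for $t>0$. Any limit $U$ is a graphical curve shortening flow with bounded slope and $|k|\le Ct^{-1/2}$. It satisfies $|U(t,\cdot)-U_0|\le C\sqrt t$, where $U_0(x)=a_\pm x$ for $\pm x\ge0$.

For two such solutions, the supremum of the absolute difference is nonincreasing by the maximum principle, and it tends to zero as $t\to0$. So $U$ is unique. It is therefore self-similar, and the whole family converges. Taking $t=1$ completes the proof.
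\end{proof}

\end{document}
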